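\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Generic uniqueness of the hot spots of quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

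\begin{document}

\begin{abstract}
The hot spots of a compact metric graph are the points where an eigenfunction for the first positive eigenvalue of the standard Laplacian attains its maximum or minimum. Kennedy and Rohleder reduced their number to two by perturbing the edge lengths and attaching new edges, and conjectured that generic edge lengths alone suffice. We prove a sharp form of this conjecture. For every graph other than a cycle: (i) there are exactly two hot spots for an open dense set of edge lengths of full measure; (ii) where the eigenvalue is simple, the lengths giving $n$ hot spots, counted with natural weights, form an analytic submanifold of codimension exactly $n-2$; and (iii) the eigenvalue is multiple only in codimension at least two. The method behind (iii) applies to the whole spectrum. It shows that the ratios of the edge amplitudes of a generic eigenfunction are algebraically independent, with explicit exceptions, and it proves Colin de Verdi\`ere's conjecture on the singular set of the secular manifold, previously known for trees.
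\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The eigenfunctions of the first positive eigenvalue $\mu_2$ of a Neumann Laplacian describe how the temperature of an insulated body approaches equilibrium. Their extrema are the subject of Rauch's hot spots problem; see \cite{BB99}. Kennedy and Rohleder \cite{KR} took up this problem for the standard Laplacian on a compact metric graph. They studied the set $M$ of points at which some eigenfunction for $\mu_2$ has a global extremum, and found that it can have any finite cardinality $n\ge2$ or fill the whole graph.

One nevertheless expects a typical graph to have one hottest and one coldest point. The result in this direction is \cite[Theorem~4.5]{KR}: every graph can be turned into one with $|M|=2$ by changing its edge lengths slightly and attaching finitely many short pendant edges. The new edges move the extrema to vertices of degree one, where their values can be separated. This alters the underlying discrete graph, and gives no information on how many choices of lengths are good for a fixed one. That $|M|=2$ holds generically on each fixed graph other than a cycle was left as \cite[Conjecture~8.7]{KR}.

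Several other generic properties are known. Friedlander \cite{F05} proved that the spectrum is generically simple. Berkolaiko and Liu \cite{BL17} proved that generic eigenfunctions do not vanish at vertices unless they are supported on a loop. The most general result is due to Alon \cite{Al24} and rests on the irreducibility theorem of Kurasov and Sarnak (see \cite{Ku24}). Roughly speaking, a homogeneous polynomial condition on the vertex data fails generically as soon as it fails for one suitable eigenfunction. This dichotomy does not itself say which conditions fail, and it bounds the codimension of the exceptional set only by one. As to higher codimension, Colin de Verdi\`ere \cite[Section~1]{CdV15} asked whether an irreducible secular manifold is singular only in codimension two. Since the singular points correspond to multiple eigenvalues, this is the von Neumann--Wigner rule for metric graphs. The affirmative statement has become known as his conjecture, and Chamberlain \cite{Ch24} proved it for trees.

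We prove the conjecture of Kennedy and Rohleder and determine the exact cost of each additional hot spot. As long as $\mu_2$ is simple, the edge lengths producing $n$ hot spots form an analytic submanifold of codimension $n-2$, provided a hot spot at a vertex of degree $d\geq3$ is counted $d$ times. Moreover, $\mu_2$ is simple outside a set of codimension two (Theorem~\ref{thm:main}). Thus, up to a set of codimension two, the space of edge lengths consists of an open region with two hot spots and smooth walls with three.

For the statement about multiplicity we consider the whole spectrum. We show that the amplitudes of an eigenfunction on the edges can be used as local coordinates, in which the edge lengths are found by solving one scalar equation at each vertex. It follows that generic amplitudes satisfy no homogeneous algebraic relation over $\Q$ (Theorem~\ref{thm:amp}). It also gives a sharp bound on the dimension of the set where an eigenvalue has multiplicity at least $m$ (Theorem~\ref{thm:mult}); the case $m=2$ contains Colin de Verdi\`ere's conjecture. The proofs use neither irreducibility nor the earlier genericity theorems.

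Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:summary} states all results. Section~\ref{sec:split} treats the case of simple $\mu_2$, and Section~\ref{sec:amp} develops the amplitude coordinates. Section~\ref{sec:many} constructs graphs with many hot spots, and Section~\ref{sec:remarks} collects remarks and open questions. Results of \cite{KR} are numbered as in the arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{Metric graphs and their hot spots}

Let $\cG=(\cV,\cE)$ be a finite connected graph with $V$ vertices and $E\ge1$ edges; loops and parallel edges are allowed. We write $\beta=E-V+1$ and denote by $\partial\cG$ the set of vertices of degree one, or \emph{leaves}. A vector $\ell=(L(e))_{e\in\cE}\in\R_+^E$ of positive lengths turns $\cG$ into a metric graph $\Gamma=\Gamma(\ell)$.

The standard Laplacian acts as $-d^2/dy^2$ on each edge. The functions in its domain are continuous, and their outgoing derivatives sum to zero at each vertex (the Kirchhoff condition). All functions are real-valued. The eigenvalues are $0=\mu_1<\mu_2\le\dots$, and
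\begin{equation}\label{eq:var}
 \int_\Gamma |f'|^2\ge\mu_2\int_\Gamma f^2\qquad\text{for } f\in H^1(\Gamma)\text{ with }\int_\Gamma f=0,
\end{equation}
with equality exactly on the eigenspace of $\mu_2$. The eigenvalues are continuous in $\ell$, and real analytic where they are simple \cite[Section~3.1]{BK13}. As in \cite{KR}, the set of \emph{hot spots} is
\[
 M=\{x\in\Gamma:\ \psi(x)=\max\psi\text{ for some eigenfunction }\psi\text{ of }\mu_2\}.
\]
Replacing $\psi$ by $-\psi$ shows that $M$ also contains all points of global minimum.

A \emph{pumpkin} consists of two vertices joined by $E\ge3$ edges. A \emph{necklace} is obtained from a cycle with $V\ge1$ vertices by doubling every edge. For $V=1$ this is the \emph{figure-8}, and for $V=2$ it is a pumpkin.

\subsection{Amplitudes and the secular manifold}

Each edge $e$ has two half-edges $h,h^*$, and $H_v$ denotes the set of half-edges at the vertex $v$. Let $\psi$ be an eigenfunction with eigenvalue $k^2$, $k>0$. Put $c_v=\psi(v)$, let $ks_h$ be the derivative of $\psi$ at $v$ along $h\in H_v$, and set $z_h=c_v+is_h$. At distance $y$ from $v$ along $h$ we have $\psi+i\psi'/k=z_he^{-iky}$. Hence, with $\omega_e=e^{ikL(e)}$,
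\begin{equation}\label{eq:K}
 \sum_{h\in H_v}s_h=0\quad(v\in\cV),\qquad z_h=\omega_e\overline{z_{h^*}}\quad(h\text{ a half-edge of }e\in\cE).
\end{equation}
For $\omega$ in the torus $\T^E$, let $K_\omega$ be the real vector space of all solutions $p=(c_v,s_h)$ of \eqref{eq:K}. The eigenspace of $k^2$ on $\Gamma(\ell)$ is thereby identified with $K_\omega$ for $\omega=e^{ik\ell}$. The set $\{\omega:K_\omega\ne0\}$ is the \emph{secular manifold} of Barra and Gaspard \cite{BG00}. We put
\[
 X=\{(\omega,p):\omega\in\T^E,\ p\in K_\omega\},\qquad A_e(p)=|z_h|^2=|z_{h^*}|^2,\qquad A=(A_e)_{e\in\cE}.
\]
Thus $\sqrt{A_e}$ is the amplitude of $\psi$ on $e$, and it equals $|\psi|$ at every critical point of $\psi|_e$. Note that $z_hz_{h^*}=\omega_eA_e$. Locally we write $\omega_e=e^{i\varphi_e}$.

We call $\omega$ \emph{admissible} if $\omega_e\neq1$ for every loop $e$. This excludes only the eigenvalues $(2\pi j/L(e))^2$ of eigenfunctions supported on a loop. On a loop, \eqref{eq:K} gives $s_h-s_{h^*}=\omega_e(s_h-s_{h^*})$, so
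\begin{equation}\label{eq:loop}
 s_h=s_{h^*}\quad\text{on every loop, if $\omega$ is admissible.}
\end{equation}

The next lemma is a form of the Hadamard formula for edge lengths (cf.\ \cite{F05,CdV15}) that does not require simplicity.

\begin{lemma}\label{lem:had}
The form $\sum_eA_e\,d\varphi_e$ vanishes on every smooth submanifold of $X$.
\end{lemma}

\begin{proof}
Differentiating $z_h=\omega_e\overline{z_{h^*}}$ gives $A_e\,d\varphi_e=\im(\overline{z_h}\,dz_h)+\im(\overline{z_{h^*}}\,dz_{h^*})$. Now sum over the edges. Each vertex contributes $\sum_{h\in H_v}(c_v\,ds_h-s_h\,dc_v)$, which is zero by \eqref{eq:K}.
\end{proof}

\subsection{Small sets of edge lengths}

\begin{definition}
A subset of $\R_+^E$ has \emph{codimension at least $j$} if it is covered by countably many images of smooth maps defined on manifolds of dimension at most $E-j$.
\end{definition}

For $j\ge1$ such a set lies in a countable union of compact null sets, so it is both null and meagre.

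We use the following standard facts about semialgebraic sets \cite{BCR,vdD}. Sets defined from them by first-order formulas are semialgebraic (Tarski--Seidenberg). Each is a finite disjoint union of semialgebraic analytic manifolds. A semialgebraic surjection has a semialgebraic section. On a semialgebraic analytic manifold, a semialgebraic map is analytic on a dense open set, and a dense semialgebraic subset contains a dense open set. A negative upper bound for a dimension means that the set is empty.

The passage from the torus to edge lengths is as in \cite{CdV15,Al24}.

\begin{lemma}\label{lem:transfer}
If $\Sigma\subset\T^E$ is semialgebraic and $\dim\Sigma\le E-j-1$, then the set $\{\ell\in\R_+^E: e^{ik\ell}\in\Sigma\text{ for some }k>0\}$ has codimension at least $j$.
\end{lemma}

\begin{proof}
The lift $\widetilde\Sigma\subset\R^E$ of $\Sigma$ is a countable union of manifolds of dimension at most $E-j-1$. The set in question lies in the image of $\R_+\times\widetilde\Sigma$ under $(k,\varphi)\mapsto\varphi/k$.
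\end{proof}

\section{Summary of results}\label{sec:summary}

The following assumption is in force from now on.

\begin{assumption}
The graph $\cG$ is finite and connected and has no vertex of degree two. In particular, it is not a cycle.
\end{assumption}

Suppressing vertices of degree two does not change the Laplacian. On edge lengths it induces a linear surjection, which is a trivial fibration. Theorem~\ref{thm:main} and Corollary~\ref{cor:generic} therefore hold for every finite connected graph other than a cycle.

\subsection{On the number of hot spots}

Give a point $x\in\Gamma$ the weight $w(x)=\deg x$ if it is a vertex of degree at least three, and $w(x)=1$ otherwise. Let
\[
 \cN=\{\ell\in\R_+^E:\mu_2\text{ is multiple}\},\qquad
 \cS_n=\Big\{\ell\in\R_+^E\setminus\cN:\sum_{x\in M}w(x)=n\Big\}.
\]
The sets $\cN,\cS_2,\cS_3,\dots$ partition $\R_+^E$. This is our main result.

\begin{theorem}\label{thm:main}
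\begin{enumerate}
\item[(i)] The set $\cN$ is closed and has codimension at least two.
\item[(ii)] For every $n\ge2$, the set $\cS_n$ is empty or an embedded real analytic submanifold of $\R_+^E$ of codimension exactly $n-2$. The union $\cS_2\cup\dots\cup\cS_n$ is open.
\end{enumerate}
\end{theorem}

A hot spot at a vertex of degree at least three forces $n\ge4$. Hence $|M|=2$ on $\cS_2$ and $|M|=3$ on $\cS_3$, and we obtain \cite[Conjecture~8.7]{KR} in a stronger form.

\begin{corollary}\label{cor:generic}
For all $\ell$ in an open dense subset of $\R_+^E$ of full measure, $\mu_2$ is simple and its eigenfunction has exactly one point of maximum and one point of minimum. Outside a closed set of codimension at least two, $\mu_2$ is simple and $|M|\le3$.
\end{corollary}

One can also choose which hot spots survive a perturbation. We identify the spaces $\Gamma(\ell)$ with each other by rescaling the edges linearly. If $\mu_2$ is simple, $M^+$ and $M^-$ denote the sets of maximum and minimum points of a fixed eigenfunction.

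\begin{proposition}\label{prop:select}
Let $\ell^0\notin\cN$ and let $N^\pm\subset M^\pm$ be nonempty. There are $\ell\notin\cN$ arbitrarily close to $\ell^0$ whose hot spots consist of exactly one point near each point of $N^+\cup N^-$. These $\ell$ can be chosen to preserve the total length and the length of every edge not meeting $M$.
\end{proposition}

The higher strata do occur, and they are not caused by rational relations between the lengths. Part (ii) of the next statement proves \cite[Conjecture~8.8]{KR}.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(i)] If $\cG$ has a leaf and $2\le n\le\beta+|\partial\cG|$, then $\cS_n$ contains a point with $|M|=n$.
\item[(ii)] For every $n\ge2$ there is a metric tree with $|M|=n$ and simple $\mu_2$ whose edge lengths are linearly independent over $\Q$.
\end{enumerate}
\end{proposition}

Theorem~\ref{thm:main}(ii) and Proposition~\ref{prop:select} are proved in Section~\ref{sec:split}, Theorem~\ref{thm:main}(i) in Section~\ref{sec:second}, and Proposition~\ref{prop:sharp} in Section~\ref{sec:trees}.

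\subsection{On the rest of the spectrum}

A higher eigenfunction can oscillate many times on one edge, so its maximum need not be unique. What remains true is that no two edges compete for it.

\begin{theorem}\label{thm:amp}
Suppose $\cG$ is not the figure-8. For all $\ell$ outside a set of codimension at least one, every nonconstant eigenfunction that is not supported on a single loop has the following property: all $A_e$ are positive and, for any fixed edge $f$, the ratios $A_e/A_f$, $e\ne f$, are algebraically independent over $\Q$.

In particular, local extrema on different edges have different absolute values, and the maximum is attained on only one edge.
\end{theorem}

The figure-8 must be excluded: by \eqref{eq:K} and \eqref{eq:loop}, its two amplitudes agree whenever $\omega$ is admissible. Next, for $m\ge2$ let
\[
 \Sigma_m=\{\omega\in\T^E:\ \omega\text{ is admissible and }\dim K_\omega\ge m\}.
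\]

\begin{theorem}\label{thm:mult}
For every $m\ge2$ we have $\dim\Sigma_m\le E-m$. Unless $\cG$ is a pumpkin or a necklace with $3\le V\le m$, we have
\begin{equation}\label{eq:mult}
 \dim\Sigma_m\le E-m-1 .
\end{equation}
\end{theorem}

The singular set of the secular manifold is $\{\omega:\dim K_\omega\ge2\}$ \cite[Theorem~1.1]{CdV15}, and the secular polynomial is reducible for pumpkins and for graphs with loops \cite{Ku24}. So the case $m=2$, together with Lemma~\ref{lem:transfer}, gives Colin de Verdi\`ere's conjecture.

\begin{corollary}
If $\cG$ has no loops and is not a pumpkin, then the singular set of its secular manifold has dimension at most $E-3$. The set of $\ell$ for which some eigenvalue is multiple has codimension at least two.
\end{corollary}

The bound \eqref{eq:mult} is attained by every star with $E\ge m+1$ edges: take $\omega_e=i$ on $m+1$ of them. It fails for pumpkins with $m=E$, at $\omega=(-1,\dots,-1)$. It also fails for necklaces with $m=V\ge3$: if $\omega_e\omega_f=1$ and $\omega_e\neq\pm1$ for each parallel pair $e,f$, then all the values $c_v$ can be prescribed. Theorems~\ref{thm:amp} and~\ref{thm:mult} are proved in Sections~\ref{sec:count} and~\ref{sec:multproof}.

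\subsection{On the hot spots of a multiple eigenvalue}

For completeness we describe what can happen on $\cN$. The following settles Question~8.4, Conjecture~8.1, Question~8.2 and Conjecture~8.3 of \cite{KR}, the last two in the negative. The proof is in Section~\ref{sec:multiple}.

\begin{proposition}\label{prop:multiple}
\begin{enumerate}
\item[(i)] If $\mu_2$ has multiplicity $m$, then $|M|\ge m+1$. In particular, $|M|=2$ implies that $\mu_2$ is simple.
\item[(ii)] The set $M$ has finitely many connected components.
\item[(iii)] There is a graph with a bridge for which $M$ is infinite and $M\ne\Gamma$.
\end{enumerate}
\end{proposition}

\section{Splitting hot spots: proof of Theorem~\ref{thm:main}(ii) and Proposition~\ref{prop:select}}\label{sec:split}

We describe $\cS_n$ locally by $n-2$ equations and show that they are independent. Transversality arguments for eigenfunctions go back to Uhlenbeck \cite{U76}. Here only finitely many parameters are available, and the independence will come from \eqref{eq:var}.

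Fix $\ell^0\in\cS_n$. For $\ell$ near $\ell^0$ the eigenvalue $\mu_2=k^2$ is simple and analytic. The space $K_{e^{ik\ell}}$ is then the one-dimensional kernel of an analytic matrix, so we can choose an eigenfunction $\psi_\ell$ whose data $c_v,s_h$ are analytic in $\ell$. Below, $\Gamma$, $\psi$, $\mu=\mu_2$ and $M=M^+\cup M^-$ refer to $\ell^0$.

We have $\max\psi>0>\min\psi$. At a point of $M$ all outgoing derivatives of $\psi$ vanish, because they have a common sign and sum to zero.

For $x\in M^\pm$ define an analytic function $b_x(\ell)$ as follows. If $x$ is a vertex, $b_x=\psi_\ell(x)$. If $x$ is interior to the edge $e$, then $b_x=\pm\sqrt{A_e}$. Fix $x^\pm\in M^\pm$, and let $\Theta(\ell)$ be the list of
\begin{itemize}
\item the numbers $b_x-b_{x^\pm}$ for $x\in M^\pm\setminus\{x^\pm\}$;
\item the vectors $(s_h)_{h\in H_x}$ for the vertices $x\in M$ of degree at least three.
\end{itemize}
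Each of these vectors lies in the space of vectors with sum zero, which has dimension $\deg x-1$. So $\Theta$ takes values in a space of dimension $n-2$, and $\Theta(\ell^0)=0$.

\begin{lemma}\label{lem:local}
Every $\ell$ near $\ell^0$ lies in $\cS_j$ for some $j\le n$, and $j=n$ if and only if $\Theta(\ell)=0$.
\end{lemma}

\begin{proof}
For $\ell$ near $\ell^0$, all maximum points of $\psi_\ell$ lie in small disjoint neighbourhoods $U_x$ of the points $x\in M^+$. There $\psi_\ell$ is positive, hence strictly concave along each edge.

If $w(x)=1$, then $U_x$ contains exactly one local maximum, of height $b_x$. Let $x$ be a vertex of degree $d\ge3$. If all $s_h$, $h\in H_x$, vanish, then $x$ is the only local maximum in $U_x$, again of height $b_x$. Otherwise the $s_h$ take both signs. Then $x$ is not a local maximum, and $U_x$ contains at most one local maximum on each half-edge with $s_h>0$ and none on the others. This gives total weight at most $d-1$.

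Thus the hot spots in $U_x$ have total weight at most $w(x)$. Equality holds for all $x\in M^+$ exactly when all the vectors $(s_h)$ vanish and all the $b_x$ agree. The same argument applies to the minima.
\end{proof}

We now vary the lengths by inserting short segments at the hot spots. Regard the hot spots interior to edges as auxiliary vertices of degree two. Assign a real number $t_h$ to each half-edge at a point of $M$, the two numbers at an auxiliary vertex being equal, and put $t_h=0$ for all other half-edges. Such vectors $t$ form a space of dimension $n$. With $T_x=\sum_{h\in H_x}t_h$, let
\[
 \cT=\Big\{t:\ \sum_{x\in M^+}T_x=0,\ \sum_{x\in M^-}T_x=0\Big\},\qquad\dim\cT=n-2 .
\]
Let $\Lambda t\in\R^E$ be the change in $\ell$ caused by lengthening each half-edge $h$ by $t_h$.

\begin{lemma}\label{lem:trans}
The linear map $t\mapsto d\Theta_{\ell^0}(\Lambda t)$ is injective on $\cT$.
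\end{lemma}

\begin{proof}
Let $t\in\cT$ lie in its kernel. Realise $\Gamma(\ell^0+\tau\Lambda t)$ by replacing each edge $[0,L]$ of the subdivided graph by $[-\tau t_h,L+\tau t_{h^*}]$. On each edge the eigenfunction $\psi_\tau$ extends to a sinusoid on $\R$ that depends analytically on $\tau$. A dot denotes the $\tau$-derivative at $0$, and we put $u=\dot\psi$ edgewise. Then $-u''=\mu u+\dot\mu\psi$.

Let $h\in H_x$, with coordinate increasing away from $x$. We always have $t_h\psi_h'(0)=0$, and therefore
\begin{equation}\label{eq:dots}
 \frac{d}{d\tau}\Big|_{0}\psi_{\tau,h}(-\tau t_h)=u_h(0),\qquad
 \frac{d}{d\tau}\Big|_{0}\psi_{\tau,h}'(-\tau t_h)=u_h'(0)+\mu t_h\psi(x).
\end{equation}
Differentiating the vertex conditions, we find that $u$ is continuous and
\begin{equation}\label{eq:jump}
 \sum_{h\in H_x}u_h'(0)=-\mu T_x\psi(x).
\end{equation}
Integration by parts now gives, for all $f\in H^1(\Gamma)$,
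\begin{equation}\label{eq:weak}
 \int_\Gamma u'f'-\mu\int_\Gamma uf=\dot\mu\int_\Gamma\psi f+\mu\sum_{x\in M}T_x\psi(x)f(x).
\end{equation}
Since $t\in\cT$, the last sum vanishes whenever $f$ is constant on $M^+$ and constant on $M^-$.

Taking $f=\psi$ gives $\dot\mu=0$. Taking $f=1$ then gives $\int_\Gamma u=0$. Next, $\dot b_x=u(x)$ for all $x\in M$. At an auxiliary vertex this follows from $b_x^2=\psi_\tau(x)^2+\psi_\tau'(x)^2/k^2$ and $\psi'(x)=0$. Since $d\Theta(\Lambda t)=0$, the function $u$ is thus constant on each of $M^\pm$. Taking $f=u$ yields
\[
 \int_\Gamma|u'|^2=\mu\int_\Gamma u^2 .
\]
By the equality case of \eqref{eq:var} and simplicity, $u$ is a multiple of $\psi$.

Hence $u_h'(0)=0$ for all half-edges at points of $M$, and \eqref{eq:jump} gives $T_x=0$. If $w(x)=1$, this means $t_h=0$ for $h\in H_x$. If $w(x)\ge3$, then $\dot s_h=0$ by hypothesis, and the second identity in \eqref{eq:dots} gives $t_h=0$.
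\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and Proposition~\ref{prop:select}]
By Lemma~\ref{lem:trans} and equality of dimensions, $t\mapsto\Theta(\ell^0+\Lambda t)$ is a local diffeomorphism at $0\in\cT$. In particular, $\Theta$ is a submersion at $\ell^0$. Together with Lemma~\ref{lem:local} this proves Theorem~\ref{thm:main}(ii).

For the proposition take $x^\pm\in N^\pm$. Choose a small $t\in\cT$ for which all the vectors $(s_h)$ in $\Theta$ vanish, $b_x=b_{x^\pm}$ on $N^\pm$, and $|b_x|<|b_{x^\pm}|$ on $M^\pm\setminus N^\pm$. The proof of Lemma~\ref{lem:local} shows that $\ell^0+\Lambda t$ has the required hot spots. The total length is unchanged because $\sum_xT_x=0$.
\end{proof}

\section{Amplitudes as coordinates}\label{sec:amp}

In terms of the amplitudes, the Kirchhoff condition at $v$ reads
\[
 \sum_{h\in H_v}\pm\sqrt{A_{e(h)}-c_v^2}=0,
\]
where $e(h)$ is the edge containing $h$. Unless its terms cancel in pairs, this equation leaves finitely many choices for $c_v$. The $c_v$ and the signs in turn determine $\omega_e$ on every edge of nonzero amplitude. This section exploits that observation. To \emph{shrink} a manifold means to replace it by a nonempty connected open subset.

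\subsection{A dimension count: proof of Theorem~\ref{thm:amp}}\label{sec:count}

\begin{lemma}\label{lem:count}
Let $Y\subset X$ be a nonempty smooth submanifold with $\dim Y\ge E$, on which $p\ne0$ and $\omega$ is admissible. Then $\dim Y=E$, and after shrinking $Y$ one of the following holds.
\begin{enumerate}
\item[(a)] The map $A$ is a diffeomorphism from $Y$ onto an open subset of $(0,\infty)^E$.
\item[(b)] The graph is a necklace, and its edges split into $E/2$ pairs $\{e,f\}$ with $\omega_e\omega_f=1$ on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shrink $Y$ so that $A$ has constant rank $r$, and so that each of the functions $A_e$, $s_h$, $s_h+s_{h'}$ and each of the restrictions $dc_v|_{\ker dA}$ vanishes either everywhere or nowhere. Let $\cE_0$ be the set of edges with $A_e\equiv0$, let $\cE_1=\cE\setminus\cE_0\neq\emptyset$, and let $W$ be the set of vertices with $dc_v|_{\ker dA}\neq0$.

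\emph{Step 1: a first bound.} Suppose a tangent vector annihilates $dA$, all $dc_v$ with $v\in W$, and all $d\varphi_e$ with $e\in\cE_0$. Then it annihilates every $dc_v$. Since $s_h^2=A_{e(h)}-c_v^2$, it annihilates every $ds_h$. Since $\omega_e=z_hz_{h^*}/A_e$ for $e\in\cE_1$, it is zero. Therefore
\begin{equation}\label{eq:first}
 \dim Y\le r+|W|+|\cE_0| .
\end{equation}

\emph{Step 2: pairing.} Let $v\in W$, and take a curve in a fibre of $A$ along which $c_v$ is not constant. Along it no $s_h$, $h\in H_v$, is constant. So these $s_h$ vanish nowhere on $Y$, and the edges at $v$ belong to $\cE_1$. Moreover,
\[
 \sum_{h\in H_v}\sgn(s_h)\sqrt{A_{e(h)}-\xi}=0
\]
for all $\xi=c_v^2$ in an interval. The functions $\xi\mapsto\sqrt{\alpha-\xi}$ for distinct $\alpha$ are linearly independent, since their successive derivatives lead to a Vandermonde determinant. Hence $H_v$ splits into pairs $\{h,h'\}$ with $s_h=-s_{h'}$ on the curve, and therefore on all of $Y$. In particular $\deg v$ is even, so $\deg v\ge4$. The total number $P$ of pairs at the vertices of $W$ thus satisfies $|W|\le P/2$.

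\emph{Step 3: counting.} Form an auxiliary graph with node set $\cE_1$ and with one link from $e(h)$ to $e(h')$ for each pair. Its nodes have degree at most two, so its components are paths and cycles. If $C$ of them are cycles, there are $|\cE_1|-P+C$ components. Linked edges have the same amplitude, whence $r\le|\cE_1|-P+C$.

A cycle with a single link would be a loop with $s_h=-s_{h^*}\ne0$, contrary to \eqref{eq:loop}. So $C\le P/2$, and \eqref{eq:first} gives
\[
 E\le\dim Y\le E-P+C+|W|\le E .
\]
All the inequalities used are therefore equalities.

\emph{Step 4: the case $W\ne\emptyset$.} Every vertex of $W$ has degree four, and every link lies in a cycle with two links. So an edge with one end in $W$ has both ends in $W$, and $W=\cV$ by connectedness. The two edges $e,f$ of such a cycle have the same endpoints, so $\cG$ is a necklace. Paired half-edges satisfy $z_{h'}=\overline{z_h}$. Hence $\omega_fA_f=\overline{\omega_e}A_e$, which gives (b).

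\emph{Step 5: the case $W=\emptyset$.} Now $r=|\cE_1|$, so $(A_e)_{e\in\cE_1}$ ranges over an open set. If $\cE_0\neq\emptyset$, some vertex $v$ meets both $\cE_0$ and $\cE_1$, and $c_v=0$ there. By \eqref{eq:loop}, the Kirchhoff condition at $v$ becomes $\sum\pm n_e\sqrt{A_e}=0$. Here the sum runs over the edges of $\cE_1$ at $v$, with $n_e=2$ for loops and $n_e=1$ otherwise. This cannot hold on an open set. So $\cE_0=\emptyset$ and $r=E$, which gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amp}]
Let $q\ne0$ be a homogeneous polynomial in $E$ variables with integer coefficients. Let $B_q$ be the semialgebraic set of those $\omega$ for which some nonzero $p\in K_\omega$, not supported on a single loop, satisfies $q(A(p))=0$. We claim that $\dim B_q\le E-2$.

Otherwise $B_q$ contains a manifold $Z$ of dimension $E-1$ on which such a $p=p(\omega)$ can be chosen analytically. Shrink $Z$ so that, for each loop $e$, the function $\omega_e-1$ vanishes everywhere or nowhere.

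If $\omega_e\equiv1$ for a loop $e$, then the tangent space of $Z$ is $\{d\varphi_e=0\}$. Lemma~\ref{lem:had} gives $A_f=0$ for all $f\ne e$, which was excluded. So $Z$ is admissible, and Lemma~\ref{lem:count} applies to $Y=\{(\omega,tp(\omega)):\omega\in Z,\ t>0\}$. Case (a) is impossible because $q\circ A=0$ on $Y$. Case (b) forces $E-1\le E/2$, so that $\cG$ is the figure-8. This proves the claim.

Applying Lemma~\ref{lem:transfer} to the countably many sets $B_q$ gives the first assertion. The second follows because a local extremum on $e$ has absolute value $\sqrt{A_e}$.
\end{proof}

\subsection{Multiple eigenvalues: proof of Theorem~\ref{thm:mult}}\label{sec:multproof}

We first show that two different families of eigenfunctions cannot share both their edge lengths and an open set of amplitudes.

\begin{lemma}\label{lem:rigid}
Suppose $\cG$ is not a pumpkin. Let $\omega,p,\tilde p$ be smooth functions of $\alpha$ in a nonempty open set $U\subset(0,\infty)^E$, such that $\omega$ is admissible, $p,\tilde p\in K_\omega$, and $A(p)=A(\tilde p)=\alpha$. Then $\tilde p=\pm p$ on some nonempty open subset of $U$.
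\end{lemma}

\begin{proof}
Shrink $U$ so that the $\alpha_e$ are pairwise distinct and each component of $p$ and of $\tilde p$ vanishes everywhere or nowhere.

\emph{Step 1: a single vertex.} Let $\deg v\geq3$, and let $\cE_v$ be the set of edges at $v$; it has at least two elements. Write $c=c_v$ and $s_e=s_h$ for $h\in H_v$ with $e(h)=e$, which is unambiguous by \eqref{eq:loop}. With $n_e$ as above,
\[
 \sum_{e\in\cE_v}n_es_e=0,\qquad s_e^2=\alpha_e-c^2 .
\]
If $c\equiv0$ we would have $\sum\pm n_e\sqrt{\alpha_e}=0$. If $s_f\equiv0$ we would have $\sum_{e\ne f}\pm n_e\sqrt{\alpha_e-\alpha_f}=0$. Neither can hold on an open set, so $c$ and all $s_e$ are nowhere zero.

Suppose that $\sum_{e\in J}n_es_e\equiv0$ for a nonempty $J\subset\cE_v$. Differentiation gives
\begin{equation}\label{eq:dc}
 \sum_{e\in J}\frac{n_e}{s_e}\,d\alpha_e=2cS_J\,dc,\qquad S_J:=\sum_{e\in J}\frac{n_e}{s_e}.
\end{equation}
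Thus $S_J\ne0$, and $\partial c/\partial\alpha_e\neq0$ exactly for $e\in J$. As this applies to $\cE_v$ itself, no other $J$ is possible. We write $S=S_{\cE_v}$. All of this also holds for $\tilde p$.

\emph{Step 2: propagation.} Suppose $\tilde c^2=c^2$ at $v$. Then $\tilde s_e=\pm s_e$, with signs constant on $U$. Adding the two Kirchhoff conditions shows that the set $J$ of edges with positive sign satisfies $\sum_{J}n_es_e=0$. By Step 1, all the signs agree.

Consequently, if $\tilde z_h=\rho z_h$ for one half-edge $h$ and a sign $\rho$, then the same holds for all half-edges at that vertex. By \eqref{eq:K} it also holds for $h^*$. Since $\cG$ is connected, $\tilde p=\rho p$. It remains to find one such half-edge.

\emph{Step 3: leaves and loops.} At a leaf, $z_h^2=\alpha_e=\tilde z_h^2$. On a loop, $z_h^2=\omega_e\alpha_e=\tilde z_h^2$ by \eqref{eq:loop}. In both cases we are done.

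\emph{Step 4: the remaining graphs.} Now $\cG$ has no leaves or loops and is not a pumpkin, so some vertex $v$ has at least two different neighbours. Let $e,f\in\cE_v$ lead to different neighbours, and let $h$ be the half-edge of $e$ at $v$.

The other endpoint of $e$ is not incident to $f$. By \eqref{eq:dc} at that endpoint, $\partial z_{h^*}/\partial\alpha_f=0$. Write $z_h=\sqrt{\alpha_e}\,e^{i\theta}$. From $z_hz_{h^*}=\omega_e\alpha_e$, $c=\sqrt{\alpha_e}\cos\theta$ and \eqref{eq:dc} at $v$ we obtain
\[
 \frac{\partial\varphi_e}{\partial\alpha_f}=\frac{\partial\theta}{\partial\alpha_f}=-\frac1{s_e}\frac{\partial c}{\partial\alpha_f}=-\frac1{2cSs_es_f}.
\]
The left-hand side is the same for $p$ and $\tilde p$. Hence
\begin{equation}\label{eq:cross}
 cSs_es_f=\tilde c\tilde S\tilde s_e\tilde s_f .
\end{equation}

Since $\deg v\ge3$, there are distinct edges $e_1,e_2,f\in\cE_v$ such that neither $e_1$ nor $e_2$ leads to the same neighbour as $f$. By \eqref{eq:cross}, $\tilde s_{e_1}/s_{e_1}=\tilde s_{e_2}/s_{e_2}=:\rho$. Then
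\[
 \alpha_{e_1}-\alpha_{e_2}=\tilde s_{e_1}^2-\tilde s_{e_2}^2=\rho^2(s_{e_1}^2-s_{e_2}^2)=\rho^2(\alpha_{e_1}-\alpha_{e_2}).
\]
So $\rho=\pm1$ and $\tilde c^2=c^2$. By Step 2, $\tilde s_e=\rho s_e$ for all $e\in\cE_v$, and thus $\tilde S=\rho S$. Now \eqref{eq:cross} gives $\tilde c=\rho c$, that is, $\tilde z_h=\rho z_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Suppose $\Sigma_m$ is nonempty and $\dim\Sigma_m\ge E-m$. Choose a semialgebraic analytic manifold $Z\subset\Sigma_m$ of the same dimension on which $\dim K_\omega$ is a constant $m'\ge m$. Then
\[
 Y=\{(\omega,p):\omega\in Z,\ 0\ne p\in K_\omega\}
\]
is a manifold of dimension $\dim Z+m'\ge E$. Lemma~\ref{lem:count} gives $m'=m$ and $\dim Z=E-m$, which proves the first assertion. We now assume that $\cG$ is not one of the exceptions and derive a contradiction.

The graph is not the figure-8. Indeed, for admissible $\omega$ an element of $K_\omega$ is then determined by a single $z_h$, which lies on the real line $\{z:z=\omega_e\overline z\}$; so $\Sigma_m$ is empty. In case (b) of Lemma~\ref{lem:count} we would have a necklace with $E-m\le E/2=V$, that is, $V\le m$. This is now excluded. Hence (a) holds on an open set $Y'\subset Y$, which we may take to be semialgebraic.

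We claim that the set
\[
 D=\{(\omega,p)\in Y':\ A(\tilde p)=A(p)\text{ for some }\tilde p\in K_\omega\setminus\{p,-p\}\}
\]
is dense in $Y'$. Fix $(\omega,p)\in Y'$. By Lemma~\ref{lem:had}, $A$ maps $K_\omega$ into the normal space $N_\omega\subset\R^E$ of $Z$ at $\omega$, which has dimension $m$. Consider
\[
 \Phi:\mathbb P(K_\omega)\to\Big\{\alpha\in N_\omega:\sum_e\alpha_e=1\Big\},\qquad\Phi([p'])=\frac{A(p')}{\sum_eA_e(p')} .
\]
This is a smooth map from a closed manifold of dimension $m-1\geq1$ to an affine space of the same dimension. It is not onto, so its degree modulo two is zero. Every regular value therefore has an even number of preimages \cite[\S4]{Mi65}.

By (a), $\Phi$ is a local diffeomorphism at $[p]$. By Sard's theorem there are $p'$ arbitrarily close to $p$ for which $\Phi([p'])$ is a regular value. Rescaling a second preimage shows that $(\omega,p')\in D$, and the claim follows.

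The set $D$ is semialgebraic, so it contains an open set on which $\tilde p$ can be chosen analytically. Using $\alpha=A(p)$ as coordinates there, we contradict Lemma~\ref{lem:rigid}.
\end{proof}

\subsection{The second eigenvalue: proof of Theorem~\ref{thm:main}(i)}\label{sec:second}

It remains to see that loops and pumpkins cause no exceptions for $\mu_2=k^2$.

\begin{lemma}\label{lem:exceptions}
\begin{enumerate}
\item[(i)] Every loop $e$ satisfies $kL(e)<2\pi$.
\item[(ii)] On a pumpkin with edge lengths $L_1\ge L_2\ge\dots\ge L_E$, the eigenvalue $\mu_2$ is simple if $L_1>L_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f=\cos(2\pi y/L(e))$ on $e$ and $f=1$ elsewhere. Since $\Gamma\ne e$, we have $\int_\Gamma(f-a)^2>\int_ef^2$ for every constant $a$. Apply \eqref{eq:var} to $f$ minus its mean.

(ii) Put $b_j=L_j/2$. On the cycle $e_1\cup e_2$ let $f=\cos(\pi y/(b_1+b_2))$, where $y$ is the distance along the cycle from the midpoint of $e_1$. This function has the same value at both vertices, and we extend it by that constant. As in (i), we obtain $k(b_1+b_2)\le\pi$. Hence $kb_1<\pi$, $kb_2\le\pi/2$, and $kb_j<\pi/2$ for $j\ge3$.

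The eigenspace splits into even and odd functions under the reflection exchanging the two vertices. Let $y$ now be the signed distance from the midpoint of $e_j$. An odd eigenfunction equals $\gamma_j\sin ky$ on $e_j$. It cannot vanish at the vertices, since all $\sin kb_j>0$, so the Kirchhoff condition reads $\sum_j\cot kb_j=0$. But $\cot kb_1+\cot kb_2\ge0$ and the other terms are positive. So all eigenfunctions are even, of the form $\gamma_j\cos ky$.

If $\mu_2$ were multiple, some eigenfunction would vanish at the vertices. It would have $\gamma_j=0$ for $j\ge3$, and $\gamma_1,\gamma_2\ne0$ by the Kirchhoff condition. Thus $kb_1=kb_2=\pi/2$. But then every eigenfunction vanishes at the vertices and satisfies $\gamma_1=-\gamma_2$ and $\gamma_j=0$ for $j\geq 3$. So $\mu_2$ is simple after all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The set $\cN$ is closed by continuity of the eigenvalues. For a pumpkin it lies in finitely many linear subspaces of codimension two, by Lemma~\ref{lem:exceptions}(ii). For any other graph, $\ell\in\cN$ implies $e^{ik\ell}\in\Sigma_2$ by Lemma~\ref{lem:exceptions}(i). Theorem~\ref{thm:mult} gives $\dim\Sigma_2\le E-3$, and Lemma~\ref{lem:transfer} completes the proof.
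\end{proof}

\section{Graphs with many hot spots}\label{sec:many}

\subsection{Prescribing the values on a tree: proof of Proposition~\ref{prop:sharp}}\label{sec:trees}

We build a tree along a prescribed eigenfunction, in the spirit of the splitting construction in \cite[Section~6.2]{KR}.

\begin{lemma}\label{lem:tree}
Let $\cG$ be a tree, rooted at a leaf $r$. Let numbers $c_v>0$, $v\ne r$, be given that increase strictly along paths leading away from $r$. Then there are edge lengths for which $\mu_2=1$ is simple and has an eigenfunction $\psi$ with $\psi(v)=c_v$ that increases strictly away from $r$.
\end{lemma}

\begin{proof}
Starting from the leaves other than $r$, define recursively
\[
 a_v^2=c_v^2+\Big(\sum_{u\text{ child of }v}\sqrt{a_u^2-c_v^2}\Big)^2,\qquad a_v>0 .
\]
On the edge from $v$ to its parent $v'$ let $\psi=a_v\cos y$. Here $y$ runs from $\arccos(c_v/a_v)$ to $\arccos(c_{v'}/a_v)$ if $v'\neq r$, and to $\pi$ if $v'=r$. This defines positive edge lengths and an eigenfunction with eigenvalue $1$, so $\mu_2\le1$.

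The only zero $x_0$ of $\psi$ lies inside the edge at $r$. On each side of $x_0$ the function $\psi$ has one sign, so it is the ground state with a Dirichlet condition at $x_0$. Hence $\int|f'|^2\ge\int f^2$ whenever $f(x_0)=0$, with equality only if $f$ is a multiple of $\psi$ on each side.

Let $\phi$ be an eigenfunction for $\mu_2$ and take $f=\phi-\phi(x_0)$. Since $\int\phi=0$,
\[
 \int_\Gamma\phi^2+\phi(x_0)^2\sum_eL(e)\le\mu_2\int_\Gamma\phi^2 .
\]
So $\mu_2=1$, $\phi(x_0)=0$, and $\phi$ is a multiple of $\psi$ on each side. The two multiples agree because $\phi$ is differentiable at $x_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(i) Fix a leaf $r$, and cut each of the $\beta$ edges outside a spanning tree at an interior point. This produces a tree. Choose $n-1$ of the $\beta+|\partial\cG|-1$ cut points and leaves other than $r$. Prescribe the value $1$ at the leaves of the tree arising from the chosen points, $1/2$ at the other leaves different from $r$, and suitable smaller values at the inner vertices.

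Apply Lemma~\ref{lem:tree} and glue the cuts again. The function $\psi$ remains an eigenfunction. Gluing only restricts the test functions in \eqref{eq:var}, so $\mu_2=1$ remains simple. The hot spots are $r$ and the chosen points, each of weight one.

(ii) Take a path $v_0,v_1,\dots,v_{n-1},r$ and attach a pendant edge to each of $v_1,\dots,v_{n-1}$. For $n=3$ this is the tree proposed in \cite[Section~8.1]{KR}. Prescribe the value $1$ at the new leaves and the value $c_i$ at $v_i$, where $1>c_0>\dots>c_{n-1}>0$. Lemma~\ref{lem:tree} gives $|M|=n$.

The lengths are analytic functions of $(c_0,\dots,c_{n-1})$. It suffices to show that these functions are linearly independent. Then each nontrivial rational combination vanishes only on a null set, and almost every choice of the $c_i$ works.

Write $a_i=a_{v_i}$. Then $a_0<1<a_i$ for $i\ge1$, and $a_i$ depends only on $c_0,\dots,c_i$. The pendant edge at $v_i$, the edge $v_{i-1}v_i$ and the edge at $r$ have the lengths
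\[
 \arccos c_i,\qquad\arccos\frac{c_i}{a_{i-1}}-\arccos\frac{c_{i-1}}{a_{i-1}},\qquad\pi-\arccos\frac{c_{n-1}}{a_{n-1}} .
\]
Suppose a linear combination of the lengths vanishes identically. Put $c=c_{n-1}$, $a=a_{n-2}$, $\xi=\sqrt{1-c^2}$ and $\eta=\sqrt{a^2-c^2}$. Only the three edges at $v_{n-1}$ depend on $c$. Their derivatives are
\[
 -\frac1\xi,\qquad-\frac1\eta,\qquad\frac{1/\xi+a^2/\eta}{a_{n-1}^2},\qquad\text{where }a_{n-1}^2=1+a^2-c^2+2\xi\eta .
\]
Their coefficients $m_1,m_2,m_3$ therefore satisfy
\[
 (m_1\eta+m_2\xi)(1+a^2-c^2+2\xi\eta)=m_3(\eta+a^2\xi).
\]
Since $a\ne1$, the quotient $\xi/\eta$ is not a rational function of $c$. So the polynomial coefficients of $\xi$ and of $\eta$ vanish separately. Their $c^2$-terms give $m_2+2m_1=m_1+2m_2=0$, and hence $m_1=m_2=m_3=0$.

Now differentiate successively in $c_{n-2},\dots,c_1$. At each stage only two of the remaining edges are involved, with the linearly independent derivatives $-(1-c_i^2)^{-1/2}$ and $-(a_{i-1}^2-c_i^2)^{-1/2}$. So all coefficients vanish.
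\end{proof}

\subsection{Hot spots of a multiple eigenvalue: proof of Proposition~\ref{prop:multiple}}\label{sec:multiple}

\begin{proof}[Proof of parts (i) and (ii)]
(i) Let $\Psi=(\psi_1,\dots,\psi_m):\Gamma\to\R^m$ be formed from a basis of the eigenspace. The functions $1,\psi_1,\dots,\psi_m$ are linearly independent, so the convex hull of $\Psi(\Gamma)$ has dimension $m$. It thus has at least $m+1$ extreme points. Each has the form $\Psi(x)$ and lies on a supporting hyperplane, which provides an eigenfunction with a global maximum at $x$.

(ii) Divide the edges into segments of length less than $\pi/k$, and parametrise each by $t=\tan(ky/2)$. On each segment, $\sum_j\gamma_j\psi_j$ is a rational function of $t$ that is linear in $\gamma$. The condition that it attains its global maximum at $t$ for some $\gamma\ne0$ is a first-order formula. By the Tarski--Seidenberg theorem, $M$ meets each segment in finitely many points and intervals.
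\end{proof}

Part (iii) follows from an example.

\begin{example}
Take a triangle with vertices $v_1,v_2,v_3$ and sides of length $a\in(\pi/2,2\pi/3)$. Attach to each vertex a pendant edge of length $b\in(0,\pi/4)$, where $\tan b=(1+2\cos a)/\sin a$.

For $0<k\le1$ an eigenfunction is determined by its values $u_i$ at the $v_i$, and the Kirchhoff conditions read
\[
 \sum_{j\ne i}u_j=(2\cos ka-\sin ka\,\tan kb)\,u_i .
\]
The adjacency matrix of the triangle has eigenvalues $2,-1,-1$. The factor on the right is less than $2$. It equals $-1$ exactly when $\tan kb=(1+2\cos ka)/\sin ka$, which by monotonicity of both sides means $k=1$. So $\mu_2=1$, with eigenspace given by $u_1+u_2+u_3=0$.

For $u=(1,1,-2)$ the eigenfunction takes the value $1/\cos(a/2)$ at the midpoint of the side $v_1v_2$. On the pendant edges it is at most $1/\cos b<1/\cos(a/2)$. On the other two sides it equals $(\sin(a-y)-2\sin y)/\sin a\le1$. Thus the midpoint is its unique maximum, and this maximum is nondegenerate.

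For $u=(1+\delta,1-\delta,-2)$ with small $\delta$, the maximum moves continuously and leaves the midpoint when $\delta\neq0$. So $M$ contains an interval. On the other hand, every eigenfunction is zero or strictly monotone on each pendant edge, so no interior point of these edges lies in $M$.
\end{example}

\section{Further remarks and questions}\label{sec:remarks}

Two more problems from \cite{KR} can be answered quickly.

\begin{remark}
According to \cite[Conjecture~8.10]{KR}, a non-equilateral pumpkin with simple $\mu_2$ should have $|M|=2$. This fails on a wall $\cS_3$. Let $L_1>L_2$ in Lemma~\ref{lem:exceptions}(ii). By its proof the eigenfunction is a multiple of $\cos ky/\cos kb_j$ on $e_j$, with $kb_j<\pi/2$ for $j\geq2$. Its extrema are the midpoint of $e_1$ and the midpoints of all edges of length $L_2$. So $|M|=3$ for three edges with $L_1>L_2=L_3$.
\end{remark}

\begin{remark}
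In \cite[Question~8.6]{KR} it is asked whether $M=\Gamma$ occurs beyond equilateral pumpkins and complete graphs. Necklaces with $V\ge3$ and unit edge lengths are examples. An eigenfunction that is odd under the exchange of two parallel edges has eigenvalue at least $\pi^2>(2\pi/V)^2$. So the eigenfunctions for $\mu_2$ are those of the underlying cycle, and every point is a hot spot.
\end{remark}

Theorem~\ref{thm:main} gives the codimension of every nonempty stratum, but does not say in general which strata are nonempty. On a tree all hot spots are leaves \cite[Corollary~4.10]{KR}, so by Proposition~\ref{prop:sharp} we have $\cS_n\ne\emptyset$ exactly for $2\le n\le|\partial\cG|$. For graphs with cycles we leave this open.

\begin{question}
What is the largest $n$ with $\cS_n\neq\emptyset$, in terms of the combinatorics of $\cG$?
\end{question}

Finally, Section~\ref{sec:split} uses that the ground state is constant, and Section~\ref{sec:amp} uses that the vertex conditions are scale invariant. Neither argument covers $\delta$-couplings as it stands.

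\begin{question}
Does Theorem~\ref{thm:main} remain true for the second eigenvalue under $\delta$-couplings of fixed strengths?
\end{question}

\end{document}
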